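\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
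\newcommand{\wh}{\widehat}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Inverse problem for M\"obius geometry\\ and closed Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} We show that every invariant ptolemaic M\"obius structure on the
boundary of a torsion-free hyperbolic group is induced by the universal covering of
a closed Riemannian manifold. In particular, the manifold has exactly the prescribed
marked length spectrum. For any $k$, the metric can be taken of class $C^k$ in dimension
$O(k)$. Up to taking powers, the ptolemaic structures are precisely those induced by
manifolds whose minimizing lines converge exponentially. The linear growth of the
dimension is necessary, and some ptolemaic structures are induced by no $C^\infty$ metric.
\end{abstract}

\section{Introduction}
\label{sect:introduction}

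A Gromov hyperbolic space $Y$ is {\em boundary continuous} if its Gromov product
$(\cdot|\cdot)_o$ extends continuously to $\di Y$. The cross-ratios of
$e^{-(\cdot|\cdot)_o}$ do not depend on $o\in Y$, and they form the
{\em M\"obius structure induced} by $Y$. Which M\"obius structures arise in this
way? This is the {\em inverse problem} of M\"obius geometry, posed by Buyalo in \cite{Bu18}.

The known answers produce metric spaces. In \cite{Bu19}, a class of
ptolemaic structures on the circle is filled by the space of harmonic 4-tuples with
a zig-zag distance. Miao and Schroeder \cite{MS12} describe the hyperbolic spaces which correspond
to ptolemaic structures, and Biswas \cite{Bi21} gives a functorial filling of every compact
quasi-metric antipodal space. For a torsion-free hyperbolic group, every hyperbolic length function
gives the periods of a continuous flow \cite{CMR26}.

The examples from which the subject started are universal coverings of closed Riemannian
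manifolds. There the M\"obius structure records the marked length spectrum, so to prescribe
it one has to prescribe the length of every free homotopy class. The constructions
of Hedlund type \cite{He32}, \cite{BB06} control finitely many closed geodesics. The embedding
theorem of \cite{BoS00} distorts cross-ratios by bounded factors, and it is not equivariant.
We solve the inverse problem in the Riemannian category.

Throughout the paper, $\Ga$ is a torsion-free non-elementary hyperbolic group, and $X=\di\Ga$.
Let $N$ be a closed Riemannian manifold with $\pi_1N=\Ga$ and universal covering $Y$, so
that $\di Y=X$. We say that $N$ {\em induces} a M\"obius structure $M$ on $X$ if $Y$ does.
A {\em line} is an isometric embedding $\R\to Y$. The lines {\em converge exponentially}
if there is $a>0$, and for every $R$ a constant $C$, such that any two lines $c$, $c'$ with
$|c(t)c'(t)|\le R$ for $|t|\le T$ satisfy $\dist(c(0),c')\le Ce^{-aT}$. A {\em power} of
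$M$ is obtained by raising its semi-metrics to a positive power. This corresponds to
rescaling $Y$.

\begin{thm}\label{thm:main} Let $M$ be a $\Ga$-invariant M\"obius structure on $X=\di\Ga$,
compatible with the topology, and let $k\ge 2$ be an integer. The following are equivalent.
\begin{itemize}
\item[(1)] Some power of $M$ is ptolemaic.
\item[(2)] $M$ is induced by a closed manifold $N$, $\pi_1N=\Ga$, with a Riemannian metric
of class $C^k$ for which the lines converge exponentially.
\end{itemize}
In (2) one can take $\dim N\le Ck$, where $C$ depends only on $\Ga$ and $M$.
\end{thm}

The order of the dimension bound is optimal, and one cannot take $k=\infty$.

\begin{thm}\label{thm:sharp} For every $\Ga$ there are $s>0$ and a $\Ga$-invariant
ptolemaic M\"obius structure $M$ on $X$ with the following property. If a closed manifold $N$,
$\pi_1N=\Ga$, with a Riemannian metric of class $C^k$ induces $M$, then $\dim N\ge sk$.
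In particular, no such manifold with a $C^\infty$ metric induces $M$.
\end{thm}

Ptolemaic structures exist for every $\Ga$. Each strongly hyperbolic left-invariant metric on $\Ga$
which is quasi-isometric to a word metric induces a structure as in (1), see \cite{NS16}.
Examples are Mineyev's metric \cite{Mi07}, the Green metrics of symmetric finitely
supported random walks, and the orbit metrics of geometric actions on $\operatorname{CAT}(-1)$ spaces.

\begin{cor}\label{cor:spectrum} For every such metric $d$ on $\Ga$ and every $k\ge 2$ there
is a closed $C^k$ Riemannian manifold with fundamental group $\Ga$ in which the free homotopy
class of each $\ga\ne 1$ contains exactly one shortest closed curve, and the length of that curve
is $\lim_m d(1,\ga^m)/m$.
\end{cor}

\begin{rem}\label{rem:scope} We make no claim about the curvature of $N$. Nonpositive curvature
cannot be required, because some torsion-free hyperbolic groups act geometrically on no proper
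$\operatorname{CAT}(0)$ space \cite{OA26}. On the circle, Theorem~\ref{thm:main} uses neither the
monotonicity axiom nor the Increment axiom of \cite{Bu19}. However, it assumes a group of symmetries,
which \cite{Bu19} does not. The uniqueness problem, that is, marked length spectrum
rigidity in negative curvature, is not addressed here.
\end{rem}

{\em Structure of the paper}. Section~\ref{sect:moebius} builds the geodesic flow of
$M$. Its phase space is in general a fractal. In section~\ref{sect:embedding} we embed it into a Euclidean
space so that distances across the orbits are raised to a small power, as in Assouad's theorem
\cite{As83}, while the orbits solve a differential equation of a simple form. Lipschitz
functions on the phase space then become flat to high order across the orbits. In
section~\ref{sect:metric} this allows us to glue local metrics by Whitney's extension theorem and to
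estimate the length of arbitrary paths. In section~\ref{sect:infinity} we show that the orbits are
the only lines, and we prove Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in
section~\ref{sect:below} by comparing metric entropies, a method going back to Vitushkin and Kolmogorov.

\section{M\"obius structures and their flows}
\label{sect:moebius}

\subsection{Basic notions}
\label{subsect:basics}

We use the terminology of \cite{Bu19} and standard facts on hyperbolic spaces and groups from
\cite{Gr87}, \cite{BS07}. A M\"obius structure $M$ is a class of semi-metrics with the same
cross-ratios. It is {\em ptolemaic} if, for any four distinct points, each of the three products
$$\rho(x_1,x_2)\rho(x_3,x_4),\quad\rho(x_1,x_3)\rho(x_2,x_4),\quad\rho(x_1,x_4)\rho(x_2,x_3),$$
where $\rho\in M$, is at most the sum of the other two. It is {\em compatible with the topology} if each
$d_\om\in M$ with an infinitely remote point $\om$ defines the given topology of $X\setminus\{\om\}$.
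We consider only such structures. The letters $C$, $c$ denote positive constants which may change
from line to line.

The next criterion is essentially \cite[Lemma~6.2]{NS16}.

\begin{lem}\label{lem:criterion} Assume that there are $a$, $C>0$ such that for any
four distinct points the logarithms of the three products can be labeled $S_1$, $S_2$, $S_3$ with
$$|S_2-S_3|\le Ce^{-aL},\qquad -C\le S_2-S_1\le C(L+1)$$
for some $L\ge 0$. Then a power of $M$ is ptolemaic.
\end{lem}

\begin{proof} Take $b>0$ with $bC\le\min\{a,1/4\}$, and put $S=\min\{S_2,S_3\}$. Then
$e^{bS_1}\le e^{b(S+2C)}\le 2e^{bS}$, and
$|e^{bS_2}-e^{bS_3}|\le 2bCe^{-aL}e^{bS}\le e^{bS-bC(L+1)}\le e^{bS_1}$.
\end{proof}

Let $M$ be $\Ga$-invariant. For $\ga\ne 1$ with attracting and repelling fixed points $\ga^\pm$, we put
\begin{equation}\label{eq:period}
\ell_M(\ga)=\ln\frac{\rho(\ga x,\ga^-)\rho(x,\ga^+)}{\rho(\ga x,\ga^+)\rho(x,\ga^-)},\qquad x\ne\ga^\pm.
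\end{equation}
This does not depend on $x$. If $M$ is induced by a space on which $\Ga$ acts geometrically, then
$\ell_M(\ga)$ is the stable translation length $\lim_m|o\,\ga^mo|/m$.

From now on, $M$ is a fixed $\Ga$-invariant ptolemaic structure on $X$. It contains a bounded metric
$\rho$ defining the topology of $X$, see \cite{FS13}. For example, one can take
$$\rho(x,x')=\frac{d_\om(x,x')}{(1+d_\om(x,x_0))(1+d_\om(x',x_0))}.$$
Since $\ga\in\Ga$ preserves cross-ratios, there is a positive continuous function $|\ga'|$ on $X$ with
$\rho(\ga x,\ga x')^2=|\ga'(x)||\ga'(x')|\rho(x,x')^2$.

\subsection{The geodesic flow}
\label{subsect:flow}

The following is a version of the flow of Gromov and Mineyev, see \cite{Gr87}, \cite{Mi05}. A {\em horosphere}
with center $x\in X$ is a pair $h=(x,\al)$, $\al>0$. We put
$$\la h=(x,\la\al),\qquad \ga h=(\ga x,\al/|\ga'(x)|),\qquad \pr{h}{h'}=\al\al'\rho(x,x')^2.$$
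The pairing is $\Ga$-invariant, and its square root satisfies the Ptolemy inequality. Let
$\cG$ be the space of pairs $p=(p^-,p^+)$ of horospheres with $\pr{p^-}{p^+}=1$. The centers
$x^\pm$ of $p^\pm$ are the {\em ends} of $p$. The flow and the flip
$$\phi_tp=(e^{-t}p^-,e^tp^+),\qquad jp=(p^+,p^-)$$
commute with $\Ga$, and $j\phi_t=\phi_{-t}j$. Writing $p^+=(x^+,e^s)$, we get coordinates
$(x^-,x^+,s)$ on $\cG$, in which the flow translates $s$. Let $d_0$ be the sum of the distances
between the coordinates. If $p$ has the ends $\ga^\pm$, then $\ga p=\phi_{\ell_M(\ga)}p$.

\begin{lem}\label{lem:action} The group $\Ga\times\{1,j\}$ acts on $\cG$ freely, properly and cocompactly.
\end{lem}

\begin{proof} Recall that $X$ is perfect, and that $\Ga$ acts properly and cocompactly on triples of
distinct points. Let $\pi(x^-,x^+,x)$ be the point $p$ with the ends $x^\pm$ for which
$\pr{p^-}{h}=\pr{p^+}{h}$, where $h$ is centered at $x$. Explicitly,
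$$e^s=\frac{\rho(x^-,x)}{\rho(x^+,x)\rho(x^-,x^+)}.$$
Thus $\pi$ is continuous, proper and equivariant. Replacing $x$ by a point near $x^+$ increases $s$
by more than 1. By cocompactness, this can always be done with an increase less than some constant $L$.
The same holds for decreasing $s$. Hence every point of $\cG$ is within the flow time $L$
of the image of $\pi$. It follows that the action on $\cG$ is proper and cocompact. The action of $\Ga$
is free because $\Ga$ has no torsion. If $\ga p=jp$, then $\ga^2p=p$, so $\ga=1$ and $p=jp$, which is impossible.
\end{proof}

We denote the compact quotient by $\La$. For $p$, $q\in\cG$ put
\begin{align*}
\de(p,q)&=\pr{p^+}{q^+}^{1/2}+\pr{p^-}{q^-}^{1/2},\\
D(p,q)&=\de(p,q)+|\ln\pr{p^-}{q^+}|+|\ln\pr{p^+}{q^-}|.
\end{align*}
Both functions are symmetric and invariant under $\Ga$ and $j$, and
\begin{equation}\label{eq:growth}
D(\phi_tp,\phi_tq)=e^t\pr{p^+}{q^+}^{1/2}+e^{-t}\pr{p^-}{q^-}^{1/2}+(D-\de)(p,q).
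\end{equation}
We call a pair $(p,q)$ {\em transversal} if $D(p,q)\le 2\de(p,q)$.

\begin{lem}\label{lem:distance} (a) If $p$ lies in a given compact set and one of $D(p,q)$, $d_0(p,q)$ is
small enough, then $D/C\le d_0\le CD$.

(b) If $\pr{p^-}{q^+}=1$ and $\de(p,q)\le 1$, then $(p,q)$ is transversal.
\end{lem}

\begin{proof} (a) Let $q=(\xi^-,\xi^+,s')$. The estimate $D\le Cd_0$ for small $d_0$ follows from the triangle inequality for $\rho$.
Let $D$ be small. Since $\rho$ is bounded and $\pr{p^\mp}{q^\pm}$ are close to 1, the second entries of $q^\pm$ are bounded
below. Hence $\rho(x^\pm,\xi^\pm)\le CD$. Now
$$\pr{p^-}{q^+}=e^{s'-s}\rho(x^-,\xi^+)^2/\rho(x^-,x^+)^2$$
gives $|s-s'|\le CD$.

(b) This follows from the Ptolemy inequality
\begin{equation}\label{eq:ptolemy}
\bigl|\pr{p^-}{q^+}^{1/2}\pr{p^+}{q^-}^{1/2}-1\bigr|\le\pr{p^+}{q^+}^{1/2}\pr{p^-}{q^-}^{1/2}\le\de^2/4.\qedhere
\end{equation}
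\end{proof}

Fix $r_0\in(0,1/10)$ so small that the pairs with $D\le r_0$ form a compact set modulo $\Ga$, and that
no two distinct points with $D\le r_0$ have the same image in $\La$. If $D(p,q)\le r_0$, then by
Lemma~\ref{lem:distance}(b)
\begin{equation}\label{eq:split}
q=\phi_\tau q',\quad\text{where $\tau=\ln\pr{p^-}{q^+}$ and $(p,q')$ is transversal.}
\end{equation}

\subsection{Functions on the phase space}
\label{subsect:functions}

A dot denotes the derivative along the flow. A function $f$ is {\em even} if $f\circ j=f$ and
{\em odd} if $f\circ j=-f$. We call $f$ {\em Lipschitz} if $|f(p)-f(q)|\le CD(p,q)$.
Let $\cA$ be the algebra of $\Ga$-invariant functions on $\cG$ which are smooth along the
orbits and Lipschitz together with each of their derivatives along the flow. We write
$f\in\cA$ also for vectors and matrices with entries in $\cA$. This algebra is closed
under composition with smooth functions and with $j$.

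By Lemma~\ref{lem:distance}(a), $\cA$ contains the sum of the $\Ga$-translates of $\chi_1(x^-,x^+)\chi_2(s)$ whenever $\chi_1$ is
Lipschitz with compact support off the diagonal and $\chi_2\in C^\infty_c(\R)$. Hence $\cA$ separates the
points of $\cG/\Ga$, and its even elements are dense in $C(\La)$. Moreover, for every $p$ there is an even
$f\in\cA$ with $\dot f(p)\ne 0$.

For a horosphere $h$ we define an analog of the Busemann function,
$$\be_h(p)=\ln\bigl(\pr{h}{p^-}+\pr{h}{p^+}\bigr).$$
It is even, and
\begin{equation}\label{eq:beta}
|\be_h(\phi_tp)-\be_h(p)|\le|t|,\qquad \be_{p^-}(\phi_tp)=t.
\end{equation}
Scaling $h$ adds a constant to $\be_h$. For $h=(x,1)$ and $p$ in a compact set, the
argument of the logarithm is bounded away from 0 and $\infty$, and it is $d_0$-Lipschitz, uniformly in $x$.
Since $\be_{\ga h}(\ga p)=\be_h(p)$, we obtain
\begin{equation}\label{eq:beta_lip}
|\be_h(p)-\be_h(q)|\le CD(p,q)\quad\text{if}\quad D(p,q)\le r_0,
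\end{equation}
with $C$ independent of $h$. For the same reason, $|\be_h(p)-\be_h(q)|$ is bounded uniformly in $h$ on every set of pairs
which is compact modulo $\Ga$.

\section{Embedding of the flow}
\label{sect:embedding}

\subsection{Coordinates across the orbits}
\label{subsect:coordinates}

The coordinates in the next lemma are continuous analogs of Weierstrass' series.

\begin{lem}\label{lem:laplace} For every $\ep\in(0,1/2]$ there is a $\Ga$-invariant map
$\zeta:\cG\to\R^{n_0}$, where $n_0\le C_0/\ep$ and $C_0$ does not depend on $\ep$, such that
\begin{itemize}
\item[(a)] $\dot\zeta=B\zeta+b_0$ for a constant matrix $B$ and some $b_0\in\cA$;
\item[(b)] $|\zeta(p)-\zeta(q)|\le CD(p,q)^\ep$ for all $p$, $q$;
\item[(c)] $|\zeta(p)-\zeta(q)|+|\zeta(jp)-\zeta(jq)|\ge cD(p,q)^\ep$ for all transversal pairs with $D(p,q)$ small enough.
\end{itemize}
\end{lem}

\begin{proof} By compactness, there is a vector function $\psi\in\cA$ such that $|\psi(p)-\psi(q)|\ge 1$
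whenever $r_0/4\le D(p,q)\le r_0$. For a number $P\ge 2$ and an integer $m$ to be chosen below, let $\zeta$ consist
of the real and imaginary parts of
$$\zeta_l(p)=\int_0^\infty e^{-\la_lt}\psi(\phi_tp)\,dt,\qquad\la_l=\ep+2\pi il/P,\quad|l|<m.$$
Then $\dot\zeta_l=\la_l\zeta_l-\psi$, which is (a). By (\ref{eq:growth}),
$|\psi(\phi_tp)-\psi(\phi_tq)|\le C\min\{1,e^tD(p,q)\}$ for $t\ge 0$, and (b) follows by integration.

To prove (c), we may assume, applying $j$ if necessary, that $a=\pr{p^+}{q^+}^{1/2}\ge\de(p,q)/2>0$. Then
$e^ta\le D(\phi_tp,\phi_tq)\le 4e^ta$ for $t\ge 0$. Define $T$ by $e^Ta=r_0/4$. Since $D(p,q)$ is small, $T\ge 1$. Put
$$u(s)=e^{-\ep s}\bigl(\psi(\phi_{T+s}p)-\psi(\phi_{T+s}q)\bigr)\quad\text{for } s\ge-T,$$
and $u(s)=0$ for $s<-T$. The difference in parentheses is at most $C\min\{1,e^s\}$. Thus, for some
$C_1\ge 1$ independent of $p$, $q$, $\ep$, we have
$$|u(0)|\ge 1,\qquad|u(s)|\le C_1e^{-\ep|s|},\qquad|u(s)-u(0)|\le C_1|s|\ \text{ for }|s|\le 1.$$
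Consider the Fej\'er kernel $F(s)=P^{-1}\sum_{|l|<m}(1-|l|/m)e^{-2\pi ils/P}$. It is nonnegative and
$P$-periodic, its integral over a period is 1, and $F(s)\le P/(4ms^2)$ for $|s|\le P/2$. Let $\eta=1/(6C_1)$.
We treat separately the ranges $|s|\le\eta$, $\eta\le|s|\le P/2$ and the remaining periods, and obtain
$$\Bigl|\int_\R Fu\,ds-u(0)\Bigr|\le C_1\eta+\frac{C_1P}{m\eta}+2C_1\sum_{\nu\ge 1}e^{-\ep P(\nu-1/2)}.$$
Take $P=L/\ep$, with $L$ large and depending only on $C_1$, and $m=\lceil 36C_1^2P\rceil$. Then each of the
three terms is at most $1/6$, and $m\le C/\ep$. Therefore
$$\frac12\le\Bigl|\int_\R Fu\,ds\Bigr|\le\frac{e^{\ep T}}{P}\sum_{|l|<m}|\zeta_l(p)-\zeta_l(q)|.$$
Since $e^{-T}=4a/r_0\ge D(p,q)$, this proves (c).
\end{proof}

A Riemannian geodesic can be run in both directions, so we need even coordinates.

\begin{lem}\label{lem:even} For every $\ep\in(0,1/2]$ there is an even $\Ga$-invariant map $z_\ep$ from $\cG$ to
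a Euclidean space of dimension at most $C_0'/\ep$, with $C_0'$ independent of $\ep$, such that
$\dot z_\ep=Az_\ep+b$ for some odd $A$, $b\in\cA$. Moreover, $|z_\ep(p)-z_\ep(q)|\le CD(p,q)^\ep$ for all pairs, and
$|z_\ep(p)-z_\ep(q)|\ge cD(p,q)^\ep$ for transversal pairs with $D(p,q)$ small enough.
\end{lem}

\begin{proof} Since $j$ acts freely on $\cG/\Ga$, there is a vector function $\Phi\in\cA$ with $\Phi(p)\ne\Phi(jp)$ for
all $p$. Normalizing $\Phi-\Phi\circ j$, we get an odd $\mu\in\cA$ with $|\mu|=1$. Put
$$z_\ep=\bigl(\zeta+\zeta\circ j,\ \mu\otimes(\zeta-\zeta\circ j)\bigr).$$
This map is even, and $(\zeta,\zeta\circ j)=Qz_\ep$ for a matrix $Q\in\cA$. Hence $\dot z_\ep=Az_\ep+b$ with $A$,
$b\in\cA$. As $z_\ep$ is even and $\dot z_\ep$ is odd, we can replace $A$, $b$ by their odd parts. The upper estimate is clear. Since $Q$ is
Lipschitz, Lemma~\ref{lem:laplace}(c) gives $|z_\ep(p)-z_\ep(q)|\ge cD^\ep-CD$, and the lower estimate follows.
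\end{proof}

\subsection{The embedding}
\label{subsect:embedding}

We fix $k\ge 2$ and put $K=k+2$. From now on, constants may depend on $k$, except in the dimension bound.

\begin{pro}\label{pro:embedding} There are a compact smooth domain $W\sub\R^n$, $n\le Ck$, with $\pi_1W=\Ga$, and an even
$\Ga$-invariant map $\iota=(w,z)$ of $\cG$ into the interior of $W$, with the following properties.
\begin{itemize}
\item[(a)] $\partial W$ is connected, and $\pi_1\partial W\to\pi_1W$ is onto.
\item[(b)] $\iota$ embeds $\La$, and it lifts to a $\Ga$-equivariant even map $\cG\to\wt W$.
\item[(c)] $w\in\cA$, $\dot w$ vanishes nowhere, and $\dot z=Az+b$ with odd $A$, $b\in\cA$.
\item[(d)] $|\iota p-\iota q|\le CD(p,q)^{1/K}$. If $D(p,q)$ is small enough, then in the notation of (\ref{eq:split})
\begin{equation}\label{eq:flat}
|\tau|+D(p,q')^{1/K}\le C|\iota p-\iota q|.
\end{equation}
\end{itemize}
\end{pro}

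\begin{proof} The group $\Ga$ has a finite classifying complex, the quotient of a Rips complex. Let $W_0$ be its
smooth regular neighborhood in a Euclidean space. The principal $\Ga$-bundle $\cG/j\to\La$ is classified by a map of $\La$
into the interior of $W_0$. We approximate this map by an even $w_0\in\cA$. Being homotopic to the classifying map, $w_0$ lifts to an
equivariant map $\cG/j\to\wt W_0$. Adding finitely many even functions from $\cA$ as further coordinates, we get $w$ with $\dot w\ne 0$ everywhere.

Let $\ep\in(0,1/2]$, let $D(p,q)$ be small, and let $E$ be the distance between the values of $(w,z_\ep)$ at $p$ and $q$.
Write $D'=D(p,q')$. Then
$$c|\tau|\le|w(q)-w(q')|\le E+CD',\qquad c(D')^\ep\le|z_\ep(p)-z_\ep(q')|\le E+C|\tau|.$$
Since $D'$ is small compared with $(D')^\ep$, this gives
\begin{equation}\label{eq:lower}
|\tau|+(D')^\ep\le CE.
\end{equation}
In particular, $(w,z_{1/2})$ is locally injective on $\La$. By compactness, it becomes injective after we add finitely many even
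functions from $\cA$ to $w$. Up to this point nothing depends on $k$.

Now put $z=(z_{1/2},z_{1/K})$. Let $W$ be the product of $W_0$ and a large ball in the remaining coordinates, with the corners smoothed.
Then (a), (b), (c) and the dimension bound hold by construction, and (d) follows from Lemma~\ref{lem:even} and (\ref{eq:lower}).
\end{proof}

Let $N$ be the double of $W$. By (a), $\pi_1N=\pi_1W=\Ga$. The universal covering $Y$ of $N$ contains $\wt W$, on which we use the
local coordinates coming from $\R^n$. We keep the notation $\iota$ for the lift $\cG\to Y$, and we denote by $\Si$ the image of $\iota$ both in
$N$ and in $Y$. The lift is proper, since it is equivariant and both actions are proper and cocompact. By (b), if $\iota p$, $\iota q$ are
close in $Y$, then $D(p,q)$ or $D(p,jq)$ is small.

\section{The metric}
\label{sect:metric}

\subsection{Local models}
\label{subsect:models}

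We write points of $\R^n$ as $y=(u,v)$, according to the splitting $\iota=(w,z)$. The curves $t\mapsto w(\phi_tp)$ have speed
bounded below and derivatives of each order bounded above. Hence there are $t_0$, $r>0$ such that, for every $p$ and every $y$
in the ball $B_p$ of radius $r$ around $\iota p$, the equation
$$\bigl(u-w(\phi_tp)\bigr)\cdot\dot w(\phi_tp)=0$$
has a unique solution $t=\theta_p(y)$ in $(-2t_0,2t_0)$. We may assume that the $t$-derivative of the left side is at most $-c$ on this interval, and
that $|\theta_p(y)|\le C|y-\iota p|<t_0$. On $B_p$ we define a vector field, an $\R^n$-valued 1-form and a metric by
\begin{gather*}
V_p(y)=\bigl(\dot w(\phi_tp),\ A(\phi_tp)v+b(\phi_tp)\bigr)\big|_{t=\theta_p(y)},\\
\om_p=dy-V_p\,d\theta_p,\qquad g_p=d\theta_p^2+|\om_p|^2.
\end{gather*}
The last formula is modeled on Ma\~n\'e's Lagrangian of a vector field \cite{Ma92}.

These objects are smooth, with bounds on all derivatives uniform in $p$, and the metrics $g_p$ are uniformly positive definite.
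By Proposition~\ref{pro:embedding}(c), the curve $\iota\phi_tp$ is an integral curve of $V_p$, and $\theta_p=t$ on it.
Thus it has unit $g_p$-speed. For $|t|\le t_0$ we have on the common domains
\begin{equation}\label{eq:consistent}
\theta_{\phi_tp}=\theta_p-t,\qquad\theta_{jp}=-\theta_p,\qquad g_{\phi_tp}=g_{jp}=g_p.
\end{equation}
The equality $g_{jp}=g_p$ holds because $\dot w$, $A$, $b$ are odd, so that $V_{jp}=-V_p$. Finally, since $w$, $A$, $b\in\cA$, the implicit
function theorem and (\ref{eq:growth}) give, for small $D(p,q)$,
\begin{equation}\label{eq:close}
\|\theta_p-\theta_q\|_{C^K}+\|g_p-g_q\|_{C^K}\le CD(p,q)\quad\text{on }B_p\cap B_q.
\end{equation}

\subsection{Extension}
\label{subsect:extension}

\begin{lem}\label{lem:whitney} There is a Riemannian metric $\ov g$ of class $C^{K-1}$ on $N$ such that
$$|\ov g(y)-g_p(y)|\le C|y-\iota p|^K$$
for all $p\in\cG$ and all $y$ near $\iota p$.
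\end{lem}

\begin{proof} We use Whitney's theorem in the form \cite[Chapter~VI, Theorem~4]{St70}. Suppose that polynomials $P_y$ of
degree less than $K$, with bounded coefficients, are given at the points $y$ of a compact subset of $\R^n$, and that
$$|\partial^\al(P_y-P_{y'})(y')|\le C|y-y'|^{K-|\al|},\qquad|\al|<K.$$
Then they are the Taylor polynomials of a $C^{K-1}$ function on $\R^n$ whose derivatives of order $K-1$ are Lipschitz.

For $y=\iota p\in\Si$ let $P_y$ be the Taylor polynomial of $g_p$ at $y$. By (\ref{eq:consistent}) and
Proposition~\ref{pro:embedding}(b), it depends only on $y$. It suffices to check Whitney's condition when $y'=\iota q$ is close to $y$. Then we may
assume that $D(p,q)$ is small. Near $y'$ we have $g_q=g_{q'}$, and by (\ref{eq:close}) and (\ref{eq:flat})
$$\|g_p-g_{q'}\|_{C^K}\le CD(p,q')\le C|y-y'|^K.$$
Together with Taylor's formula for $g_p$, this is the required condition. The extension is positive definite near $\Si$, and we glue it
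to an arbitrary smooth metric away from $\Si$. The estimate of the lemma follows from Taylor's formula.
\end{proof}

Let $\Theta$ be a $C^k$ function on $N$ which is comparable to $\dist_{\ov g}(\cdot,\Si)^{K-1}$. Near $\Si$ one can take the $(k+1)$-st power of the regularized
distance \cite[Chapter~VI, Theorem~2]{St70}, whose derivatives of order $i$ are $O(\dist^{k+1-i})$. For $a\ge 0$, consider the $C^k$ metric
$$g^a=(1+a\Theta)^2\,\ov g.$$
The $g^a$-length of a path $\kappa$ is $L_a(\kappa)=\int_\kappa(1+a\Theta)\,ds$. Here and below, $ds$ is the length element of $\ov g$.

\subsection{Estimate of length from below}
\label{subsect:length}

\begin{pro}\label{pro:length} There are $l_0$, $a_0>0$ such that, for every horosphere $h$ and every path $\kappa$ in $Y$ from
$\iota p$ to $\iota q$ of $\ov g$-length at least $l_0/2$, we have
$$L_{a_0}(\kappa)\ge|\be_h(p)-\be_h(q)|.$$
\end{pro}

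\begin{proof} In this proof, $\dist$ refers to $\ov g$, and $l_0$ is a small number to be fixed. We assign to every $y\in Y$ a point $p_y\in\cG$ as follows.
Let $\iota p_0$ be a point of $\Si$ nearest to $y$. If $\dist(y,\Si)>l_0$, we put $p_y=p_0$. Otherwise we put $p_y=\phi_tp_0$ with $t=\theta_{p_0}(y)$, so that
\begin{equation}\label{eq:foot}
\theta_{p_y}(y)=0,\qquad|y-\iota p_y|\le C\dist(y,\Si).
\end{equation}
For $y=\iota p$, the point $p_y$ is $p$ or $jp$, and $\be_h(p_y)=\be_h(p)$.

Let $\kappa$ be a path from $y$ to $y'$, parametrized by $\ov g$-arclength, of length $l\in[l_0/2,l_0]$. Let $\De$ be the maximum of
$\dist(\cdot,\Si)$ on $\kappa$. We claim that
\begin{equation}\label{eq:piece}
|\be_h(p_y)-\be_h(p_{y'})|\le l+C\De^K,
\end{equation}
with $C$ independent of $h$ and $\kappa$.

Assume first that $\De\le l_0$. In this case the constants will not depend on $l_0$. Write $p=p_y$, $q=p_{y'}$. The path stays in $B_p$. Put
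$$t(s)=\theta_p(\kappa(s)),\qquad e(s)=\kappa(s)-\iota\phi_{t(s)}p,\qquad\si=\int_0^l|\om_p(\kappa')|\,ds.$$
Then $t(0)=0$, $|e(0)|\le C\De$, and
$$e'=\om_p(\kappa')+\bigl(V_p(\kappa)-V_p(\iota\phi_tp)\bigr)t'.$$
Gronwall's inequality gives $|e(s)|\le CR$ for all $s$, where $R=\De+\si\le Cl_0$. We apply Lemma~\ref{lem:whitney} at $\phi_{t(s)}p$ and use
(\ref{eq:consistent}) to get $|\ov g-g_p|\le CR^K$ along $\kappa$. So the $g_p$-length $l'$ of $\kappa$ satisfies
$l'\le l+CR^K\le 1$. On the other hand, $l'\ge(t(l)^2+\si^2)^{1/2}$ by the definition of $g_p$. Hence
\begin{equation}\label{eq:time}
|t(l)|\le l-\si^2/2+CR^K.
\end{equation}

Next we compare $q$ with $p_1=\phi_{t(l)}p$. We have $|\iota q-\iota p_1|\le CR$. Replacing $q$ by $jq$ if necessary, which changes
neither $\be_h(q)$ nor (\ref{eq:foot}), we obtain from (\ref{eq:flat}) that $q=\phi_\tau q'$ with small $\tau$ and $D(p_1,q')\le CR^K$.
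By (\ref{eq:consistent}) and (\ref{eq:foot}), $\theta_{q'}(y')=\tau$ and $\theta_{p_1}(y')=0$. Thus $|\tau|\le CR^K$ by (\ref{eq:close}).
Now (\ref{eq:beta}), (\ref{eq:beta_lip}) and (\ref{eq:time}) give
$$|\be_h(p)-\be_h(q)|\le|t(l)|+CR^K\le l-\si^2/2+C\si^K+C\De^K.$$
Since $\si\le Cl_0$ and $K>2$, we can fix $l_0$ so small that $C\si^K\le\si^2/2$. This proves (\ref{eq:piece}) for $\De\le l_0$.

If $\De>l_0$, then (\ref{eq:piece}) holds with a larger $C$. Indeed, the pairs $(p_y,p_{y'})$ lie in a set which is compact modulo $\Ga$, so the left side is bounded.

As $\De$ is bounded, $\kappa$ has a subarc of length at least $c\De$ on which $\dist(\cdot,\Si)\ge\De/2$. Therefore
$\int_\kappa\Theta\,ds\ge c\De^K$, and for $a_0$ large the right side of (\ref{eq:piece}) is at most $L_{a_0}(\kappa)$.
A path as in the proposition can be cut into pieces with lengths in $[l_0/2,l_0]$. Summing over the pieces completes the proof.
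\end{proof}

From now on, $N$ and $Y$ carry the metric $g=g^{a_0+1}$. For $\kappa$ as in Proposition~\ref{pro:length}, the $g$-length satisfies
\begin{equation}\label{eq:gain}
L(\kappa)\ge|\be_h(p)-\be_h(q)|+\int_\kappa\Theta\,ds.
\end{equation}

\section{Geometry of $Y$ at infinity}
\label{sect:infinity}

\subsection{Lines}
\label{subsect:lines}

The space $Y$ is quasi-isometric to $\Ga$. Thus it is hyperbolic, and $\di Y=X$.

\begin{lem}\label{lem:orbits} For every $p\in\cG$, the curve $c_p(t)=\iota\phi_tp$ is a line, and $c_p(\pm\infty)$ are the ends $x^\pm$ of $p$.
\end{lem}

\begin{proof} The curve has unit speed, because $g=g_q$ at $\iota q$ for every $q$. It is proper. So for large $T$ every path from $c_p(-T)$ to $c_p(T)$
has $\ov g$-length at least $l_0/2$, and by (\ref{eq:gain}) with $h=p^-$ its $g$-length is at least $2T$. Hence $c_p$ is a line.

Take $t_m\to+\infty$ and $\ga_m\in\Ga$ such that $\ga_m^{-1}\phi_{t_m}p$ stays in a compact set. Then $\ga_m\to\xi:=c_p(+\infty)$. After passing to a subsequence,
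$\ga_m^{-1}$ converges on $X\setminus\{\xi\}$ to a constant. Let $h$ be centered at $x\notin\{\xi,x^+\}$. The ratio
$\pr{h}{(\phi_tp)^-}/\pr{h}{(\phi_tp)^+}$ tends to 0 as $t\to+\infty$. By $\Ga$-invariance of the pairing, $\rho(\ga_m^{-1}x,\ga_m^{-1}x^-)\to 0$. Since
$\rho(\ga_m^{-1}x^+,\ga_m^{-1}x^-)$ is bounded below, $\ga_m^{-1}x^+$ and $\ga_m^{-1}x$ cannot have the same limit. Thus $x^+=\xi$. The other end is obtained by applying $j$.
\end{proof}

\begin{lem}\label{lem:all_lines} Every line in $Y$ is $c_p$ for some $p\in\cG$.
\end{lem}

\begin{proof} First let $c$ be a line contained in $\Si$. Locally $c(t)=\iota p(t)$ with $p(t)$ continuous. By (\ref{eq:flat}) and Lemma~\ref{lem:distance}(a), the ends of $p(t)$ satisfy
$\rho(x^\pm(t),x^\pm(t'))\le C|t-t'|^K$. As $K>1$, they are constant, so $c$ runs along a single orbit.

Now let $c$ be any line, and let $c_p$ have the same ends. The function $H(t)=\dist(c(t),c_p)$ is bounded. For $t-s$ large, join $c(s)$, $c(t)$ by segments to the nearest points $c_p(s')$, $c_p(t')$.
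Together with $c|_{[s,t]}$, these segments form a path from $c_p(s')$ to $c_p(t')$ of length at most $|t'-s'|+2H(s)+2H(t)$. By (\ref{eq:gain}) with $h=p^-$,
\begin{equation}\label{eq:finite}
\int_{c|_{[s,t]}}\Theta\,ds\le 2H(s)+2H(t).
\end{equation}
In particular, $\Theta$ is integrable over $c$.

Let $t_m\to\pm\infty$, and choose $\ga_m$ with $\ga_mc(t_m)$ bounded. Along a subsequence, $\ga_mc(t_m+\cdot)$ converges to a line $c_\infty$. The lines $\ga_mc_p$, suitably shifted, converge to some $c_q$, and $c_\infty$ stays at a bounded distance from $c_q$.
By integrability, $\Theta=0$ on $c_\infty$. By the first paragraph and Lemma~\ref{lem:orbits}, $c_\infty$ and $c_q$ are images of orbits with the same ends, so they coincide as sets.
This shows that $H(t)\to 0$ as $t\to\pm\infty$. Now (\ref{eq:finite}) gives $\Theta=0$ on $c$, that is, $c\sub\Si$.
\end{proof}

\begin{lem}\label{lem:exponential} The lines in $Y$ converge exponentially.
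\end{lem}

\begin{proof} Let $|c_p(t)c_q(t)|\le R$ for $|t|\le T$, where we may assume that $T$ is large. The pairs $(\phi_tp,\phi_tq)$, $|t|\le T$, lie in a set which is compact modulo $\Ga$ and depends only on $R$.
Taking $t=\pm T$, we get $\de(p,q)\le Ce^{-T}$. Both $\pr{p^\mp}{q^\pm}$ are bounded above, so $\tau=\ln\pr{p^-}{q^+}$ is bounded by (\ref{eq:ptolemy}).
By Lemma~\ref{lem:distance}(b), $D(p,\phi_{-\tau}q)\le Ce^{-T}$. Then Proposition~\ref{pro:embedding}(d) gives $|c_p(0)c_q(-\tau)|\le Ce^{-T/K}$.
\end{proof}

\subsection{Boundary continuity}
\label{subsect:continuity}

The next lemma does not use our construction. Its hypothesis holds whenever the lines converge exponentially.

\begin{lem}\label{lem:continuity} Let $Y$ be the universal covering of a closed Riemannian manifold with fundamental group $\Ga$, and let $o\in Y$. Assume that any two
distinct points of $X$ are joined by only one line. Then $Y$ is boundary continuous, the limit $b_x(y)=\lim_{y_m\to x}(|yy_m|-|oy_m|)$ exists for all $x\in X$, $y\in Y$, and
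for $x\ne x'$
\begin{equation}\label{eq:product}
-2(x|x')_o\le b_x(y)+b_{x'}(y),
\end{equation}
with equality if $y$ lies on the line $xx'$.
\end{lem}

\begin{proof} If rays $c$, $c'$ have the same end, then $\dist(c(t),c')\to 0$. Otherwise, translating and passing to a limit, we would get two different lines at a bounded distance from each other.

Let $c$ be a ray from $o$ to $x$, and let $y_m\to x$. Along a subsequence, segments $yy_m$ and $oy_m$ converge to rays ending at $x$. Given $\eta>0$, for large $T$ and then large $m$ both segments pass within $\eta$ of $c(T)$.
So $|yy_m|-|oy_m|$ differs from $|y\,c(T)|-T$ by at most $2\eta$. Hence $b_x(y)$ exists and equals $\lim_T(|y\,c(T)|-T)$.

If $y_m\to x$ and $y_m'\to x'\ne x$, then segments $y_my_m'$ converge to the line $xx'$. For $y$ on this line,
$|y_my_m'|-|yy_m|-|yy_m'|\to 0$. Thus $-2(y_m|y_m')_o\to b_x(y)+b_{x'}(y)$. This proves boundary continuity and the case of equality. The triangle inequality gives (\ref{eq:product}) for arbitrary $y$.
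\end{proof}

\subsection{The induced M\"obius structure}
\label{subsect:induced}

\begin{proof}[Proof of Theorem~\ref{thm:main}] Assume (1). Since we can rescale the metric, we may assume that $M$ is ptolemaic. Let $(N,g)$ be as constructed above.
It has dimension at most $Ck$, and its lines converge exponentially by Lemma~\ref{lem:exponential}. So Lemma~\ref{lem:continuity} applies, and it remains to compute the Gromov products.

For a horosphere $h$ centered at $x$, put $B(h)=b_x(\iota p)$, where $p\in\cG$ is any point with $p^+=h$. This is well defined. Indeed, if $p^+=q^+$, then by (\ref{eq:growth})
\begin{equation}\label{eq:stable}
D(\phi_tp,\phi_tq)=e^{-t}D(p,q),\qquad D(p,q)=\pr{p^-}{q^-}^{1/2}.
\end{equation}
Thus $|c_p(t)c_q(t)|\to 0$ as $t\to+\infty$, while $b_x$ decreases with unit speed along both lines. For the last reason we also have $B(e^th)=B(h)-t$.

Let $p=((x,\al),(x',\al'))$, so that $\al\al'\rho(x,x')^2=1$. Since $\iota p=\iota jp$, Lemma~\ref{lem:continuity} gives
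$$-2(x|x')_o=B(p^-)+B(p^+)=B(x,1)+B(x',1)+2\ln\rho(x,x').$$
Therefore $e^{-(\cdot|\cdot)_o}$ and $\rho$ have the same cross-ratios, that is, $N$ induces $M$.

Assume (2). We apply Lemma~\ref{lem:criterion} to $e^{-(\cdot|\cdot)_o}$. Label four distinct points $x$, $x'$, $\xi$, $\xi'$ so that $S_1=-(x|x')_o-(\xi|\xi')_o$ is the least of the three logarithms. Put
$$S_2=-(x|\xi)_o-(x'|\xi')_o,\qquad S_3=-(x|\xi')_o-(x'|\xi)_o,\qquad L=S_2-S_1.$$
By the approximation of four points by a tree, the lines $x\xi$ and $x'\xi'$ stay within a uniformly bounded distance from each other for a time at least $L$. Hence they contain points $y$, $y'$ with $|yy'|\le Ce^{-aL/2}$. By (\ref{eq:product}),
$$2S_3\le b_x(y)+b_{\xi'}(y)+b_{x'}(y)+b_\xi(y)\le 2S_2+2|yy'|.$$
The same argument for the lines $x\xi'$, $x'\xi$ gives the opposite estimate. So $|S_2-S_3|\le Ce^{-aL/2}$, and (1) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}] Let $M$ be induced by $d$, and let $N$ be given by Theorem~\ref{thm:main}. The stable translation lengths of $\ga$ for $d$ and in $Y$ both equal $\ell=\ell_M(\ga)$.
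The unique line $\ga^-\ga^+$ is $\ga$-invariant, and it projects to a closed curve of length $\ell$ in the class of $\ga$. Since $|y\,\ga^my|\ge m\ell$ for all $y\in Y$ and $m\ge 1$, no curve in this class is shorter,
and every curve of length $\ell$ in it lifts to a line $\ga^-\ga^+$.
\end{proof}

\section{Estimate of dimension from below}
\label{sect:below}

We keep a $\Ga$-invariant ptolemaic structure $M$ and its flow. Such a structure exists by \cite{Mi07}, \cite{NS16}.

\subsection{Time changes}
\label{subsect:time_changes}

The passage from time changes to cross-ratios is classical in negative curvature, see \cite{Le95}. We need it together with the Ptolemy inequality.

\begin{lem}\label{lem:time_change} Let $f:\cG\to[1,2]$ be even, $\Ga$-invariant and Lipschitz. There is a $\Ga$-invariant M\"obius structure $M_f$ on $X$, some power of which is ptolemaic, such that
$$\ell_{M_f}(\ga)=\int_0^{\ell_M(\ga)}f(\phi_tp)\,dt$$
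whenever $p$ has the ends $\ga^\pm$.
\end{lem}

\begin{proof} For horospheres $h$, $h'$ with distinct centers, let $[h,h']=(h,h'/\pr{h}{h'})\in\cG$, and put
$$I(h,h')=\int_0^{\ln\pr{h}{h'}}f(\phi_t[h,h'])\,dt.$$
The function $I$ is symmetric and $\Ga$-invariant, and $\frac{d}{dt}I(e^th,h')=f(\phi_{-t}[h,h'])$. By the flipped version of (\ref{eq:stable}), we have the following.
\begin{itemize}
\item[$(*)$] The total variation of $I(e^th,h')-I(e^th,h'')$ over $t\in[0,\infty)$ is at most $CD([h,h'],[h,h''])$, and
$$D([h,h'],[h,h''])^2=\frac{\pr{h'}{h''}}{\pr{h}{h'}\pr{h}{h''}}.$$
\end{itemize}
For every $x\in X$ choose a horosphere $\wh x$ with center different from $x$. For $x\ne x'$ define $\rho_f$ by
$$2\ln\rho_f(x,x')=\lim_{\al,\al'\to\infty}\bigl(I(h,h')-I(h,\wh x)-I(h',\wh x')\bigr),$$
where $h=(x,\al)$, $h'=(x',\al')$. The limit exists by $(*)$. The auxiliary terms cancel in cross-ratios, so the M\"obius structure $M_f$ of $\rho_f$ is $\Ga$-invariant.

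Label four distinct points $x$, $x'$, $\xi$, $\xi'$ so that $\rho(x,x')\rho(\xi,\xi')$ is the least of the three products, and put
$$e^{-L}=\frac{\rho(x,x')\rho(\xi,\xi')}{\rho(x,\xi)\rho(x',\xi')},\qquad\la=\frac{\rho(x,\xi')\rho(x',\xi)}{\rho(x,\xi)\rho(x',\xi')}.$$
Then $L\ge 0$, $\la\ge e^{-L}$, and $|\la-1|\le e^{-L}$ by the Ptolemy inequality. So $1/2\le\la\le 2$ and $|\ln\la|\le 2e^{-L}$.
Choose horospheres $h$, $h'$, $\eta$, $\eta'$ centered at $x$, $x'$, $\xi$, $\xi'$ with
$$\pr{h}{\eta}=\pr{h'}{\eta'}=\pr{h}{\eta'}=1,\qquad\pr{h}{h'}=\pr{\eta}{\eta'}=e^{-L}.$$
Then $\pr{h'}{\eta}=\la^2$. Let $I_t$ denote the value of $I$ with both arguments multiplied by $e^t$. Put
\begin{align*}
J_1(t)&=I_t(h,h')+I_t(\eta,\eta'),\\
J_2(t)&=I_t(h,\eta)+I_t(h',\eta'),\\
J_3(t)&=I_t(h,\eta')+I_t(h',\eta).
\end{align*}
The logarithms $S_i$ of the corresponding $\rho_f$-products satisfy $2(S_i-S_{i'})=\lim_{t\to\infty}(J_i-J_{i'})(t)$. We have $|J_2(0)-J_3(0)|\le Ce^{-L}$.
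Applying $(*)$ at each of the four points, we see that $J_2-J_3$ varies by at most $Ce^{-L/2}$ over $[0,\infty)$. Next, $J_1(L/2)=0$ and $2L\le J_2(L/2)\le 4L$.
By $(*)$ again, $J_2-J_1$ varies by at most $C$ over $[L/2,\infty)$. Hence
$$|S_2-S_3|\le Ce^{-L/2},\qquad L-C\le S_2-S_1\le 2L+C.$$
Thus a cross-ratio of $M_f$ tends to zero if and only if the corresponding cross-ratio of $M$ does, and so $M_f$ is compatible with the topology. By Lemma~\ref{lem:criterion}, it has a ptolemaic power.

Finally, let $\ell=\ell_M(\ga)$, let $h^\pm$ be centered at $\ga^\pm$, and let $h$ be centered at a third point. Since $\ga^{-1}h^\pm=e^{\mp\ell}h^\pm$, formula (\ref{eq:period}) shows that $2\ell_{M_f}(\ga)$ is the limit of
$$\bigl(I(h,e^\ell h^-)-I(h,h^-)\bigr)+\bigl(I(h,h^+)-I(h,e^{-\ell}h^+)\bigr)$$
as the second entries of $h^\pm$ tend to infinity. By $(*)$, each of the two differences tends to the integral of $f$ over the period.
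\end{proof}

\subsection{Counting metrics}
\label{subsect:counting}

By Lemma~\ref{lem:distance}(a), $D$ is comparable to a metric at small scales. Hence $\La$ has a metric $d$ which is locally comparable to $D$. For example, take the supremum of $|f(p)-f(q)|$ over all even invariant $f$
satisfying $|f(p')-f(q')|\le\min\{1,D(p',q')\}$ for all $p'$, $q'$. Let $\cO_\nu$ be the set of closed orbits in $\La$ which correspond to primitive $\ga\in\Ga$ with $\ell_M(\ga)\le\nu$.

\begin{lem}\label{lem:separated} There are $c_1$, $c_2>0$ such that, for all large $\nu$, the set $\cO_\nu$ has at least $e^{c_1\nu}$ elements, and the $d$-distance between any two of them exceeds $2e^{-c_2\nu}$.
\end{lem}

\begin{proof} The number of primitive conjugacy classes of translation length at most $\nu$ grows exponentially for any geometric action of $\Ga$ on a proper geodesic space, see \cite{CK02}.
By Theorem~\ref{thm:main}, this applies to $\ell_M$. A closed orbit in $\La$ determines its primitive class up to inversion. This proves the first claim.

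Let $\ga p=\phi_\ell p$, $\ga'q=\phi_{\ell'}q$ with $0<\ell,\ell'\le\nu$, and suppose that $e^{2\nu}D(p,q)$ is small. We write $\approx$ when the value of $D$ is at most $Ce^{2\nu}D(p,q)$. By (\ref{eq:growth}), comparing both points with $\ga'q=\phi_{\ell'}q$, we get
$D(\ga'p,\phi_{\ell'}p)\le Ce^\nu D(p,q)$. Hence
$$\ga\ga'p\approx\phi_{\ell+\ell'}p\approx\phi_\ell\ga'p=\ga'\ga p.$$
By the choice of $r_0$, the elements $\ga$, $\ga'$ commute. So they have the same pair of fixed points, and $p$, $q$ lie on the same orbit in $\La$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}] Put $r_\nu=e^{-c_2\nu}$ and $\ep_\nu=2^{-\nu}r_\nu$. Choose $s>0$ and $\nu_0\ge 1$ so that, for $\nu\ge\nu_0$, Lemma~\ref{lem:separated} applies and $\#\cO_\nu\ge\ep_\nu^{-s}$.
Let $a_{\nu,O}$ be independent random variables taking the values 0, 1 with equal probabilities. Consider the function
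$$f=1+\sum_{\nu\ge\nu_0}2^{-\nu}\sum_{O\in\cO_\nu}a_{\nu,O}\max\{0,r_\nu-d(\cdot,O)\}$$
on $\La$. For a fixed $\nu$, the summands have disjoint supports. So $f$ is Lipschitz and $1\le f\le 2$. We write $\ell_f=\ell_{M_f}$.

If $\ga$ corresponds to $O\in\cO_\nu$, then $\ell_f(\ga)/\ell_M(\ga)$ is the mean of $f$ over $O$. It equals $\ep_\nu a_{\nu,O}$ plus a quantity depending only on the variables $a_{\nu',O'}$ with $\nu'\ne\nu$.
We condition on those variables and obtain, for any given function $\ell$ on $\Ga\setminus\{1\}$,
\begin{equation}\label{eq:probability}
\operatorname{Prob}\bigl(|\ell_f-\ell|<\ep_\nu\ell_M/2\text{ on }\Ga\setminus\{1\}\bigr)\le 2^{-\#\cO_\nu}\le 2^{-\ep_\nu^{-s}}.
\end{equation}

Fix integers $n$, $k$ with $n<sk$, a closed smooth $n$-manifold $N$ with a background metric $g_0$, an isomorphism $\pi_1N\to\Ga$, and an integer $m$. Let $\mathcal R$ be the set of $C^k$ metrics $g\ge g_0/m$ on $N$ with $C^k$-norm at most $m$.
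By the theorem of Kolmogorov and Tikhomirov \cite{KT59}, $\mathcal R$ contains an $\ep$-net for the uniform norm with at most $\exp(C\ep^{-n/k})$ elements. If $g$, $g'\in\mathcal R$ are $\ep$-close, then their stable translation lengths satisfy
$|\ell_g-\ell_{g'}|\le C\ep\ell_g$. We take for $\ep$ a small constant multiple of $\ep_\nu$ and use $\ell_f\le 2\ell_M$. Then (\ref{eq:probability}) gives
$$\operatorname{Prob}\bigl(\ell_f=\ell_g\text{ for some }g\in\mathcal R\bigr)\le\exp\bigl(C\ep_\nu^{-n/k}\bigr)\,2^{-\ep_\nu^{-s}},$$
where the left side is understood as outer measure. The right side tends to zero as $\nu\to\infty$, because $n/k<s$.

There are only countably many closed smooth manifolds up to diffeomorphism, and countably many choices of the isomorphism and of $k$, $m$. So for almost every $f$, no closed $C^k$ Riemannian manifold of dimension less than $sk$ has the stable translation lengths $\ell_f$, for any $k$.
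Fix such an $f$. By Lemma~\ref{lem:time_change}, some power of $M_f$ is ptolemaic. A manifold inducing this power has, after rescaling, the stable translation lengths $\ell_f$. Hence this power is the required structure.
\end{proof}

\end{document}
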